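\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{assm}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vep}{\varepsilon}

\title{Failure of the LDP for Randomly Signed Quadratic Forms:\\ the $\pm J$ Spin Glass Is Not Local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study quadratic forms in Rademacher variables whose coefficients are independent random signs on the edges of a bounded degree graph. These are the Hamiltonians of the $\pm J$ Edwards--Anderson spin glass. We construct a locally convergent sequence of graphs of maximum degree three along which the form obeys no Large Deviation Principle (LDP), and along which the quenched free energy fails to converge at every sufficiently low temperature. We also show that approximating the ground state of a weighted Ising model stays NP-hard when the signs of all couplings are uniformly random. Both results come from a simulation theorem: after a local substitution, the quenched free energy determines the independence ratio of an arbitrary cubic graph to any prescribed accuracy. The substitution is built from finite Sherrington--Kirkpatrick models, and it works because they break replica symmetry.
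\end{abstract}

\noindent\textit{MSC2020 subject classifications.} 60F10, 82B44, 05C80, 68Q17.

\section{Introduction}

Let ${\bf X}:=(X_1,\ldots,X_n)$ be uniform on $\{-1,1\}^n$, and let $K_n$ be a graph on $[n]$ whose degrees are bounded uniformly in $n$. Attach to the edges of $K_n$ i.i.d.\ coefficients $J=\{J_{ij}\}$, independent of ${\bf X}$, whose law is symmetric about $0$. We are interested in the tails of the quadratic form
\begin{equation}\label{eq:U}
U_n({\bf X}):=\frac1n\sum_{\{i,j\}\in E(K_n)}J_{ij}X_iX_j,
\end{equation}
with $J$ held fixed. This inhomogeneous U-statistic of order two appears under several names.

\begin{itemize}
\item The function $nU_n$ is the Hamiltonian of the Edwards--Anderson spin glass \cite{EA} on $K_n$. The case where the $J_{ij}$ are uniform signs is called the $\pm J$ model.

\item If the $J_{ij}$ are signs, each edge can be read as an equation $x_ix_j=J_{ij}$. Maximizing $U_n$ is then the problem Max-2XOR, with an arbitrary graph and a random right hand side. This is the semi-random model of constraint satisfaction (see e.g.\ \cite{AGK}).

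\item Since $X_iX_j=2\cdot 1\{X_i=X_j\}-1$, the statistic is also a centered and randomly weighted count of the monochromatic edges in a uniform $2$-coloring of $K_n$.
\end{itemize}

Bhattacharya, Deb and Mukherjee \cite{BDM} proved a \emph{Large Deviation Principle (LDP)} for inhomogeneous U-statistics whose coefficient matrices converge in the cut metric, and \cite{MBDM} extends it to tensors. These results concern the mean field regime, where the degrees diverge. The authors of \cite{BDM} asked what happens for graphs that converge in the local weak topology instead.

With deterministic coefficients, the answer depends on the signs. The free energy, that is, the scaled logarithmic moment generating function of $U_n$, is determined by the local limit at high temperature \cite{BCKL}. For the ferromagnet on the locally tree-like graphs of \cite{DM}, this is so at every temperature. For the antiferromagnet it is false: bipartite and non-bipartite regular graphs of large girth look alike locally, but can have very different maximum cuts (see \cite{BCKL,BCG}).

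Symmetric random coefficients destroy this example. The law of $J$ is invariant under the gauge transformations $J_{ij}\mapsto s_is_jJ_{ij}$, $s\in\{-1,1\}^n$, and so no configuration, in particular no bipartition, is favored over another. It is natural to hope that local convergence is then enough, and what is known agrees with this hope. The free energy converges on boxes of $\mathbb{Z}^d$ by subadditivity. On sparse Erd\H{o}s--R\'enyi graphs it converges by interpolation \cite{FL}, and the formula of M\'ezard and Parisi \cite{MP} for the limit was recently established \cite{OAI,Pan}. For deterministic graph sequences, Montanari and Ren \cite{MR} proved locality under a spectral condition, which covers spin glasses on locally tree-like graphs at high temperature. To our knowledge, neither a proof nor a counterexample was available at low temperature.

We show that random signs do not restore locality. Our main result, Theorem~\ref{thm:main}, says that the $\pm J$ model can simulate the maximum independent set problem. We use it to construct a locally convergent sequence along which \eqref{eq:U} has no LDP (Theorem~\ref{thm:ldp}). We also use it to prove that spin glasses are NP-hard for typical signs (Theorem~\ref{thm:hard}), whereas the classical hardness theorem of Barahona \cite{Bar} relies on signs chosen by the reduction.

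We use the notion of LDP for random coefficients from \cite{BDM}. The sequence $U_n({\bf X})$ satisfies a \emph{conditional LDP} with speed $n$ if there is a deterministic function $I:\R\to[0,\infty]$ with compact level sets such that, for every Borel set $F$ and every $\vep>0$,
\begin{equation}\label{eq:ldp}
-\inf_{t\in F^\circ}I(t)-\vep\le\frac1n\log\P\big(U_n({\bf X})\in F\,\big|\,J\big)\le-\inf_{t\in\bar F}I(t)+\vep
\end{equation}
with probability tending to $1$.

\subsection{Main results}

The results at positive temperature use the following assumption, which holds for uniform signs.

\begin{assm}\label{assm}
The law of $J_{ij}$ is symmetric, and $j_0\le|J_{ij}|\le j_1$ almost surely for some constants $0<j_0\le j_1<\infty$.
\end{assm}

We need some notation. Graphs are finite and simple unless stated otherwise.

\begin{itemize}
\item For a graph $G$, let $|G|$ be its number of vertices, and let $\alpha(G)$ be the size of its largest independent set.

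\item The quenched free energy of a graph $K$ at inverse temperature $\beta$ is
$$\cF_\beta(K):=\E\log\sum_{x\in\{-1,1\}^{V(K)}}\exp\Big(\beta\sum_{\{i,j\}\in E(K)}J_{ij}x_ix_j\Big).$$

\item If $K$ has positive edge weights $w_{ij}$, and $\epsilon_{ij}$ are independent uniform signs, the ground state energy of $K$ is the random variable
$$\cE(K):=\max_{x\in\{-1,1\}^{V(K)}}\sum_{\{i,j\}\in E(K)}\epsilon_{ij}w_{ij}x_ix_j.$$

\item A cubic (i.e.\ $3$-regular) graph always comes with an orientation of its edges, and a numbering $1,2,3$ of the edges at each vertex. These labels can be chosen arbitrarily.
\end{itemize}

\begin{defn}\label{def:sub}
A \emph{substitution} $T$ consists of a graph $A$, a graph $B$ with some dangling edges divided into a tail group and a head group, and three maps $\pi_1,\pi_2,\pi_3$ from the dangling edges to $V(A)$.

For a cubic graph $G$, the graph $T(G)$ contains a copy $A_u$ of $A$ for each vertex $u$, and a copy $B_e$ of $B$ for each edge $e$. If $e$ goes from $u$ to $v$ and has the numbers $p$ at $u$ and $q$ at $v$, then the tail group of $B_e$ is attached to $A_u$ by $\pi_p$, and the head group is attached to $A_v$ by $\pi_q$. If the edges of $A$ and $B$ (including the dangling ones) carry weights, $T(G)$ inherits them.
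\end{defn}

Thus $T(G)$ has bounded degrees, and its numbers of vertices and of edges of each weight are constant multiples of $|G|$.

\begin{thm}\label{thm:main}
Fix $\vep>0$.

(i) There exist a positive integer $W$, a substitution $T$ with weights in $\{1,W\}$, and constants $a\in\R$, $b>0$, such that for every cubic graph $G$,
$$\big|\E\,\cE(T(G))-a|G|-b\,\alpha(G)\big|\le\vep b|G|.$$

(ii) Under Assumption~\ref{assm}, there exists $\beta_0<\infty$ with the following property. For every $\beta\ge\beta_0$ there are an unweighted substitution $T_\beta$ and constants $a\in\R$, $b>0$, such that for every cubic graph $G$ the graph $T_\beta(G)$ has maximum degree at most $3$, and
$$\big|\cF_\beta(T_\beta(G))-a|G|-b\,\alpha(G)\big|\le\vep b|G|.$$
\end{thm}

\begin{remark}
The theorem does not conflict with gauge invariance. Whether an edge is satisfied, in the sense that $\epsilon_{ij}x_ix_j=1$, is a gauge invariant event. In our construction the independent set is encoded by the positions of the unsatisfied heavy edges, and not by the values of the spins.
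\end{remark}

We now give two applications.

\subsubsection{Local weak convergence}

Recall that a sequence of graphs \emph{converges locally} \cite{BS} if, for every $r$, the law of the rooted ball of radius $r$ around a uniformly chosen vertex converges.

\begin{thm}\label{thm:ldp}
Under Assumption~\ref{assm}, there exist $\beta_0<\infty$ and a locally convergent sequence of graphs $\{K_n\}_{n\ge1}$, where $K_n$ has $n$ vertices and maximum degree at most $3$, for which the following hold.

(i) For every $\beta\ge\beta_0$,
$$\liminf_{n\to\infty}\frac1n\cF_\beta(K_n)<\limsup_{n\to\infty}\frac1n\cF_\beta(K_n).$$

(ii) $U_n({\bf X})$ does not satisfy a conditional LDP with speed $n$.
\end{thm}

\begin{remark}
The restriction to low temperature in (i) is needed, because at high temperature the free energy converges along every locally convergent sequence of bounded degree graphs. The degree bound cannot be lowered either, since a graph of maximum degree $2$ is a union of paths and cycles.
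\end{remark}

\subsubsection{Hardness with random signs}

Let $\mathcal K(\Delta,W)$ be the class of graphs with maximum degree at most $\Delta$ and weights in $\{1,W\}$.

\begin{thm}\label{thm:hard}
There exist $\vep>0$ and positive integers $\Delta,W$ such that the following hold.

(i) Given $K\in\mathcal K(\Delta,W)$, it is NP-hard to compute $\E\,\cE(K)$ within an additive error $\vep|K|$.

(ii) Suppose that there are a constant $c$ and a randomized polynomial time algorithm with the following property. For every $K\in\mathcal K(\Delta,W)$, when the algorithm is given $K$ and uniformly random signs, it returns with probability at least $|K|^{-c}$ a configuration of energy at least $\cE(K)-\vep|K|$. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.

(iii) Under Assumption~\ref{assm}, for every large enough $\beta$ there is $\vep_\beta>0$ such that, given an unweighted graph $K$ of maximum degree $3$, it is NP-hard to compute $\cF_\beta(K)$ within an additive error $\vep_\beta|K|$.
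\end{thm}

In particular, weighted semi-random Max-2XOR has no polynomial time approximation scheme unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{Overview of proof}

At each vertex of $G$ we place $M$ spins, and hold each of them in place by a strong field. Flipping such a spin against its field has a deterministic cost $C$. It also changes the energy of the rest of the system by a random amount with mean zero. If these amounts are Gaussian, the best of the $M$ flips gains an amount of order $\sqrt{\log M}$, which is nearly deterministic when $M$ is large. We set $C$ just below this gain, so that one flip at a vertex makes a small profit.

To obtain independent sets we need flips at the same vertex, or at adjacent vertices, to interfere. It is enough that the variance of the energy change be a strictly subadditive function of the number of flips, \emph{uniformly in $M$}. A first moment bound, as in the random energy model \cite{Der}, then shows that only isolated flips are profitable (Lemma~\ref{lem:ind}).

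The uniformity in $M$ is the main difficulty. It calls for a finite Ising system whose ground state is reorganized by one weak perturbation with probability bounded below, however many such perturbations have already been applied. The Sherrington--Kirkpatrick (SK) model \cite{SK} has this property. Indeed, if its response to a weak field were linear, a cavity computation would give the replica symmetric ground state energy, and that value is too large (Lemma~\ref{lem:sk}). This argument by contradiction is in the spirit of Pastur and Shcherbina \cite{PS}. We couple the $2M$ spins at the two ends of each edge of $G$ to many independent SK models, which makes their effective interaction nearly Gaussian (Lemma~\ref{lem:field}).

The remaining steps remove the Gaussian couplings, the fields, the large degrees and, at positive temperature, the weights (Lemma~\ref{lem:path}).

\subsection{Future scope}

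Our construction leaves three cases open. First, the cost $C$ has to be nearly deterministic, which is why Assumption~\ref{assm} keeps the couplings away from $0$. We do not know whether the free energy is local for Gaussian couplings. Second, our local limit contains cycles, and so the theorems say nothing about sequences that converge to a regular tree, which is the setting of \cite{MP}. Third, our statements about ground states use two weights, and we do not know whether one weight suffices. In addition, Lemma~\ref{lem:sk} is proved by compactness, so we have no explicit value for $\beta_0$. It would be interesting to know whether locality can fail as soon as the spin glass phase begins.

\section{Proofs of Main results}\label{sec:main}

We begin with the property of the SK model on which everything else rests. Let $\{g_{ij}\}_{i<j}$ be independent standard Gaussians, and for $y\in\R^{N-1}$ set
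$$\cG_N(y):=\max_{\sigma\in\{-1,1\}^{N-1}}\Big\{\frac1{\sqrt N}\sum_{1\le i<j\le N-1}g_{ij}\sigma_i\sigma_j+y\cdot\sigma\Big\}.$$
Fix $h>0$ and put $s_N:=h^2+1/N$. Let $z,z'$ be standard Gaussian vectors in $\R^{N-1}$, independent of each other and of the couplings in $\cG_N$. For $0\le t\le Ns_N$ define
\begin{equation}\label{eq:gammaN}
y^\pm:=\sqrt{s_N-\tfrac tN}\,z\pm\sqrt{\tfrac tN}\,z',\qquad
D_N(t):=\frac{\cG_N(y^+)-\cG_N(y^-)}2,\qquad
\gamma_N(t):=\E D_N(t)^2.
\end{equation}

\begin{lmm}\label{lem:sk}
There exist $h>0$, $\tau>0$, $\delta\in(0,1)$, and a subsequence along which $\gamma_N$ converges pointwise on $[0,\infty)$ to a nondecreasing function $\gamma$, such that $\gamma(2\tau)>0$ and
\begin{equation}\label{eq:sub}
\frac{\gamma(j\tau)}j\le(1-\delta)\frac{\gamma(2\tau)}2\qquad\text{for all }j\ge3.
\end{equation}
\end{lmm}

\begin{proof}
Throughout the proof $Z$ denotes a standard Gaussian variable, independent of everything else.

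\medskip\noindent\emph{Step 1: the ground state energy is below the replica symmetric value.} For $\sigma\in\{-1,1\}^N$ let $H_N(\sigma):=N^{-1/2}\sum_{i<j\le N}g_{ij}\sigma_i\sigma_j$. With $z_N$ a further independent standard Gaussian, set
$$e_N(h):=\frac1N\E\max_\sigma\Big\{H_N(\sigma)+h\sum_{i=1}^Nz_i\sigma_i\Big\}.$$
We claim that
\begin{equation}\label{eq:guerra}
\sup_Ne_N(0)<\sqrt{2/\pi}.
\end{equation}
This is a special case of Guerra's bound \cite{Gue}, and it has a short proof. Writing $R=\sigma\cdot\sigma'/N$, the process $H_N(\sigma)+\sqrt{(N+1)/2}\,Z$ has covariance $N(R^2+1)/2$. This is at least the covariance $NR$ of the process $\sum_iz_i\sigma_i$, with equality when $\sigma=\sigma'$. By Slepian's lemma, the maximum of the first process is stochastically dominated by $\sum_i|z_i|$. Hence for $m>0$,
$$e^{m^2(N+1)/4}\,\E e^{m\max_\sigma H_N(\sigma)}\le\big(\E e^{m|Z|}\big)^N.$$
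Jensen's inequality now gives
$$e_N(0)\le\frac1m\log\E e^{m|Z|}-\frac m4=\sqrt{\frac2\pi}+\Big(\frac14-\frac1\pi\Big)m+O(m^2),$$
and \eqref{eq:guerra} follows on taking $m$ small.

\medskip\noindent\emph{Step 2: for some $h>0$, $D_N(1)$ does not converge in law to $Z$.} For $h>0$ the maximizer $\sigma^*$ in the definition of $e_N(h)$ is almost surely unique, and by symmetry $e_N'(h)=\E[z_N\sigma_N^*]$. Take $z_i'=g_{iN}$ in \eqref{eq:gammaN}. For $t=1$ we have $y^\pm=hz\pm z'/\sqrt N$, and so the maximum over configurations with $\sigma_N=\pm1$ equals $\cG_N(y^\pm)\pm hz_N$. Therefore $\sigma_N^*=\mathrm{sign}(hz_N+D_N(1))$. As $z_N$ is independent of $D_N(1)$, integrating over $z_N$ gives
$$e_N'(h)=\sqrt{\frac2\pi}\;\E\exp\Big(-\frac{D_N(1)^2}{2h^2}\Big).$$
Suppose that $D_N(1)$ converges in law to $Z$ for every $h>0$. Then $e_N'(h)\to\sqrt{2/\pi}\,h/\sqrt{1+h^2}$, and by bounded convergence
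$$e_N(h)-e_N(0)\to\sqrt{2/\pi}\,\big(\sqrt{1+h^2}-1\big).$$
The choice $\sigma_i=\mathrm{sign}(z_i)$ shows that $e_N(h)\ge h\sqrt{2/\pi}$. Thus
$$\liminf_{N\to\infty}e_N(0)\ge\sqrt{2/\pi}\,\big(1+h-\sqrt{1+h^2}\big).$$
Letting $h\to\infty$ contradicts \eqref{eq:guerra}. From now on we fix an $h$ for which the convergence fails.

\medskip\noindent\emph{Step 3: $\gamma_N(t)\le t$, and $\liminf_N\gamma_N(1)<1$.} Condition on $z$ and on the couplings in $\cG_N$. Then $D_N(t)$ is an odd, $\sqrt t$-Lipschitz function of $z'$. Let $D_N(t)=\sum_{k\ge1}P_k$ be its Hermite expansion in $z'$, where $P_k$ has degree $k$. (This way of studying the response to a perturbation is standard; see \cite{Cha}.) We have
$$\sum_{k\ge1}k\,\E P_k^2=\E|\nabla_{z'}D_N(t)|^2\le t,$$
and in particular $\gamma_N(t)\le t$.

Take $t=1$, and suppose that $\gamma_N(1)\to1$. The display gives $\E(D_N(1)-P_1)^2\le1-\gamma_N(1)\to0$. Also $P_1=v\cdot z'$, where the random vector $v$ is independent of $z'$ and satisfies $|v|\le1$ and $\E|v|^2\to1$. Hence $D_N(1)$ converges in law to $Z$, contrary to Step 2.

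\medskip\noindent\emph{Step 4: concavity.} The vectors $y^+$ and $y^-$ both have law $N(0,s_N\mathrm{Id})$, and their corresponding coordinates have correlation $\rho=1-2t/(Ns_N)$. Expand the function $y\mapsto\cG_N(\sqrt{s_N}\,y)$ in Hermite polynomials, with the couplings fixed, and then average over the couplings. This gives constants $c_k\ge0$, not depending on $t$, such that
$$\gamma_N(t)=\sum_{k\ge1}c_k(1-\rho^k).$$
So $\gamma_N$ is nondecreasing and concave on $[0,Ns_N/2]$. By Step 3 it is also $1$-Lipschitz there. We can therefore choose a subsequence along which $\gamma_N$ converges pointwise to a nondecreasing concave function $\gamma$ on $[0,\infty)$, with $\gamma(0)=0$ and $\gamma(1)<1$.

\medskip\noindent\emph{Step 5: $\gamma(t)/t\to1$ as $t\downarrow0$.} Let $y^0:=\sqrt{s_N-t/N}\,z$, let $\sigma^0$ attain the maximum in $\cG_N(y^0)$, and set $\zeta:=z'\cdot\sigma^0/\sqrt N\sim N(0,1-1/N)$. The variables
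$$r^\pm:=\cG_N(y^\pm)-\cG_N(y^0)\mp\sqrt t\,\zeta$$
are nonnegative. Since $\cG_N$ is $1$-Lipschitz for the $\ell^1$ norm,
$$\E r^\pm=\E\cG_N(\sqrt{s_N}\,z)-\E\cG_N(y^0)\le N\Big(\sqrt{s_N}-\sqrt{s_N-\tfrac tN}\Big)\le\frac th.$$
Now $D_N(t)=\sqrt t\,\zeta+(r^+-r^-)/2$, and so $\E|D_N(t)/\sqrt t-\zeta|\le\sqrt t/h$. For any $L>0$ the function $x\mapsto\min(x^2,L^2)$ is $2L$-Lipschitz, whence
$$\frac{\gamma(t)}t\ge\E\min(Z^2,L^2)-\frac{2L\sqrt t}h.$$
Let $t\downarrow0$ and then $L\to\infty$, and recall that $\gamma(t)\le t$.

\medskip
To conclude, the function $t\mapsto\gamma(t)/t$ is positive and nonincreasing, tends to $1$ at $0$, and is less than $1$ at $t=1$. It is therefore not constant along the sequence $\{(2/3)^i\}_{i\ge0}$. So there are $\tau>0$ and $\delta\in(0,1)$ with $\gamma(3\tau)/3=(1-\delta)\gamma(2\tau)/2$, and \eqref{eq:sub} follows by monotonicity.
\end{proof}

We fix $h,\tau,\delta,\gamma$ as in the lemma, and set $\Gamma(j):=2\gamma(j\tau)/\gamma(2\tau)$ for integers $j\ge0$. Then
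\begin{equation}\label{eq:Gamma}
\Gamma\text{ is nondecreasing},\qquad\Gamma(2)=2,\qquad\Gamma(j)\le(1-\delta)j\quad\text{for all }j\ge3.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

The proof uses three more lemmas, which are proved in Section~\ref{sec:aux}. By a \emph{network} we mean a finite graph with independent symmetric couplings $J_{ij}$ on its edges and fields $h_i$ on its vertices, not necessarily identically distributed. The energy of a configuration $x$ is $\sum J_{ij}x_ix_j+\sum h_ix_i$.

The first lemma says that a network can produce a Gaussian interaction whose increments are governed by $\Gamma$. Note that $\Gamma$ does not depend on the number of terminals.

\begin{lmm}\label{lem:field}
Fix $k\ge1$.

(i) There is a centered Gaussian field $\{\xi(S)\}_{S\subseteq[k]}$ with $\xi(\emptyset)=0$ and
$$\E\big(\xi(S)-\xi(S')\big)^2=\Gamma(|S\triangle S'|).$$

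(ii) For every $\vep>0$ there is a network with centered Gaussian couplings and fields, and with $k$ distinguished vertices (terminals) which are pairwise non-adjacent and carry no field, such that the following holds. Let $\Xi(S)$ be the largest energy of a configuration that equals $-1$ on the terminals in $S$ and $+1$ on the other terminals. Then $\Xi$ and $\xi$ can be coupled so that
$$\E\max_{S\subseteq[k]}\big|\Xi(S)-\Xi(\emptyset)-\xi(S)\big|\le\vep.$$
\end{lmm}

The second lemma shows that these fields compute the independence number. For $M\ge2$ set
$$\eta:=\frac\delta{12},\qquad\kappa_M:=\sqrt{6\log M},\qquad C_M:=(1-\eta)\kappa_M.$$
Given a cubic graph $G$, let $\{\xi_e\}_{e\in E(G)}$ be independent copies of $\xi$ with $k=2M$. We identify $[2M]$ with two disjoint copies of $[M]$, one for each endpoint of $e$. Define
\begin{equation}\label{eq:Psi}
\Psi_M(G):=\E\max_{\{S_u\}}\Big\{\sum_{e=(u,v)\in E(G)}\xi_e(S_u\sqcup S_v)-C_M\sum_{u\in V(G)}|S_u|\Big\},
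\end{equation}
where the maximum is over all families of sets $S_u\subseteq[M]$, $u\in V(G)$.

\begin{lmm}\label{lem:ind}
With the supremum taken over all cubic graphs,
$$\lim_{M\to\infty}\ \sup_G\ \frac1{|G|}\Big|\frac{\Psi_M(G)}{\kappa_M}-\eta\,\alpha(G)\Big|=0.$$
\end{lmm}

The third lemma lets a path imitate an edge of any prescribed weight at low temperature.

\begin{lmm}\label{lem:path}
Let $J_1,J_2,\ldots$ be i.i.d.\ with a law satisfying Assumption~\ref{assm}, and fix $w>0$. For each $\beta>0$ one can choose a length $\ell=\ell(\beta,w)$ such that, for all $x_0,x_\ell\in\{-1,1\}$,
$$\sum_{x_1,\ldots,x_{\ell-1}\in\{-1,1\}}\exp\Big(\beta\sum_{i=1}^\ell J_ix_{i-1}x_i\Big)=\exp\big(\hat c+\hat Jx_0x_\ell\big),$$
where $\hat c$ and $\hat J$ are bounded functions of $J_1,\ldots,J_\ell$, the law of $\hat J$ is symmetric, and $\E\big||\hat J|-w\big|\to0$ as $\beta\to\infty$.
\end{lmm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
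Call a real function $f$ on cubic graphs \emph{$\vep$-accurate} if there are $a\in\R$ and $b>0$ such that
$$|f(G)-a|G|-b\,\alpha(G)|\le\vep b|G|\qquad\text{for all }G.$$
This property is preserved when $f$ is multiplied by a positive constant, or when a constant multiple of $|G|$ is added to it. Changing $f$ by at most $\vep'b|G|$ gives an $(\vep+\vep')$-accurate function. We construct a network whose expected maximal energy is $(\vep/2)$-accurate, and then modify it in several steps, each with an arbitrarily small loss of accuracy. Every modification is applied in the same way to all copies of $A$ and of $B$, so the result is always a substitution.

\medskip\noindent(i) \emph{Step 1: the basic network.} For each vertex $u$ of $G$ take $M$ spins, with independent fields that are uniform on $\{-C_M/2,C_M/2\}$. For each edge $e$ take an independent copy of the network of Lemma~\ref{lem:field} with $k=2M$ and error at most $1$, and use as its terminals the $2M$ spins at the endpoints of $e$.

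Changing the sign of a spin, of its field and of all its couplings does not change the maximal energy. Since the couplings are independent and symmetric, we may compute the expected maximal energy as if all the fields on the terminals were $+C_M/2$. If $S_u$ is the set of spins at $u$ that equal $-1$, the maximum of the energy over the non-terminal spins is then
$$\frac{C_MM}2|G|-C_M\sum_u|S_u|+\sum_{e=(u,v)}\Xi_e(S_u\sqcup S_v).$$
As $G$ has $3|G|/2$ edges, the expected maximal energy is within $3|G|/2$ of
$$\Big(\frac{C_MM}2+\frac32\E\,\Xi(\emptyset)\Big)|G|+\Psi_M(G).$$
By Lemma~\ref{lem:ind} it is $(\vep/2)$-accurate, with $b=\eta\kappa_M$, once $M$ is large. Fix such an $M$.

\medskip\noindent\emph{Step 2: removing the Gaussians.} Let $W$ be a large integer, and put $w:=C_M/(2W)$. Replace every Gaussian coupling or field, of variance $\varsigma^2$ say, by a sum of $\lfloor\varsigma^2/w^2\rfloor$ independent terms uniform on $\{-w,w\}$. Only finitely many variances occur. By the central limit theorem, as $W\to\infty$ the new variables can be coupled with the old ones so that their $L^1$ distances tend to $0$. The maximal energy is $1$-Lipschitz in each coupling and field, and so its expectation changes by an arbitrarily small multiple of $|G|$.

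Fix $W$ large and divide all energies by $w$. Every coupling and field is now a sum of independent terms, each uniform on $\{-1,1\}$ or on $\{-W,W\}$.

\medskip\noindent\emph{Step 3: removing the fields.} Let $V$ be the vertex set of the current network, $Y$ its maximal energy, and $\Sigma$ the sum of the squares of all the terms. Both $|V|$ and $\Sigma$ are constant multiples of $|G|$.

Take $q$ independent copies of the network, with spins $x_i^{(p)}$ and fields $h_i^{(p)}$ for $p\in[q]$. Add one new spin $r_i$ for each $i\in V$, and replace every field term $h_i^{(p)}x_i^{(p)}$ by the coupling $h_i^{(p)}r_ix_i^{(p)}$. The resulting network has no fields.

For fixed $r\in\{-1,1\}^V$, let $Y_r$ be the maximum of the energy over the other spins. By the symmetry of the fields, $\E Y_r=q\,\E Y$. The bounded differences inequality gives $\E e^{\lambda(Y_r-\E Y_r)}\le e^{\lambda^2q\Sigma/2}$ for all $\lambda$. Consequently
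$$q\,\E Y\le\E\max_rY_r\le q\,\E Y+\sqrt{2q\Sigma|V|\log2}.$$
After division by $q$ the error is $O(|G|/\sqrt q)$, which is an arbitrarily small multiple of $|G|$ for large $q$.

\medskip\noindent\emph{Step 4: passing to a simple graph.} Regard each term of each coupling as a separate parallel edge. Replace each such edge, of weight $\omega\in\{1,W\}$, by a path of two edges of weight $\omega$ with independent uniform signs $\epsilon,\epsilon'$. We have
$$\max_{y\in\{-1,1\}}\big(\omega\epsilon xy+\omega\epsilon'yx'\big)=\omega+\omega\epsilon\epsilon'xx',$$
and $\epsilon\epsilon'$ is a uniform sign. So this step adds a constant multiple of $|G|$ to the expected maximal energy. We have obtained a substitution $T$ with weights in $\{1,W\}$ for which $\E\,\cE(T(G))$ is $\vep$-accurate.

\medskip\noindent(ii) Start from the substitution of part (i), with $\vep/2$ in place of $\vep$.

\medskip\noindent\emph{Step 1: reducing the degrees.} Let $W'$ be an upper bound for the total weight of the edges at a vertex of $T(G)$, over all $G$. Replace every vertex of $A$ and of $B$ by a path with edges of weight $W'$, long enough that each incident edge can be attached to its own vertex of the path. Call the new substitution $T'$. The graph $T'(G)$ has maximum degree at most $3$.

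The new paths are disjoint, so by a gauge transformation we may assume that all their signs are $+1$, the other signs being independent and uniform. If the spins on one of these paths are not all equal, setting them all to $+1$ gains at least $2W'$ on the path and loses at most $2W'$ on the incident edges. Hence some ground state is constant on every path, and $\E\,\cE(T'(G))-\E\,\cE(T(G))$ is a constant multiple of $|G|$.

\medskip\noindent\emph{Step 2: positive temperature.} For $\lambda>0$ let
$$\Phi_\lambda(G):=\E\log\sum_x\exp\Big(\lambda\sum_{\{i,j\}\in E(T'(G))}\epsilon_{ij}w_{ij}x_ix_j\Big).$$
Then $0\le\Phi_\lambda(G)-\lambda\,\E\,\cE(T'(G))\le|T'(G)|\log2$. So we can fix $\lambda$ such that $\Phi_\lambda$ is $(3\vep/4)$-accurate.

\medskip\noindent\emph{Step 3: removing the weights.} Let $T_\beta$ be obtained from $T'$ by replacing each edge of weight $\omega$ by an unweighted path of length $\ell(\beta,\lambda\omega)$. The maximum degree is still at most $3$. Sum over the interior spins of these paths using Lemma~\ref{lem:path}. The variables $\hat c$ contribute $a_\beta|G|$ to $\cF_\beta(T_\beta(G))$, for some constant $a_\beta$. What remains is the free energy of $T'(G)$ with independent symmetric couplings $\hat J$.

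Couple each $\hat J$ with $\lambda\omega\,\mathrm{sign}(\hat J)$. The log partition function is $1$-Lipschitz in each coupling, and there are at most three values of $\omega$. Hence
$$\lim_{\beta\to\infty}\ \sup_G\ \frac1{|G|}\big|\cF_\beta(T_\beta(G))-a_\beta|G|-\Phi_\lambda(G)\big|=0.$$
Thus $G\mapsto\cF_\beta(T_\beta(G))$ is $\vep$-accurate for all large $\beta$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:ldp} and \ref{thm:hard}}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
(i) By a theorem of Bollob\'as \cite{Bol}, for every $g$ there is a cubic graph $G_g$ of girth at least $g$ with $\alpha(G_g)<\frac6{13}|G_g|$. Let $H_g$ be the disjoint union of two copies of $G_g$, and let $H_g'$ be the bipartite double cover of $G_g$. Give both the labels lifted from $G_g$. Then
$$|H_g'|=|H_g|,\qquad\alpha(H_g')-\alpha(H_g)\ge\frac{|H_g|}{26}.$$

Let $T$ be any substitution. A ball of radius $r$ in $T(G)$, centered in $A_u$ or in $B_e$ for an edge $e$ leaving $u$, is determined by the position of its center and by the labeled ball of radius $r+1$ around $u$ in $G$. If $g>2r+3$, the covering maps from $H_g$ and $H_g'$ to $G_g$ are isomorphisms on balls of radius $r+1$. Therefore
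\begin{equation}\label{eq:balls}
T(H_g)\text{ and }T(H_g')\text{ have the same distribution of $r$-balls whenever }g>2r+3.
\end{equation}

Write $f_\beta(K):=\cF_\beta(K)/|K|$, and apply Theorem~\ref{thm:main}(ii) with $\vep=1/100$. Since $1/26>2/100$, for each $\beta\ge\beta_0$ we get
$$\inf_g\big\{f_\beta(T_\beta(H_g'))-f_\beta(T_\beta(H_g))\big\}>0.$$
For graphs of maximum degree at most $3$, the function $\beta\mapsto f_\beta(K)$ is Lipschitz with constant $3j_1/2$. So the same substitution gives a positive gap on an open interval around $\beta$. Countably many of these intervals cover $[\beta_0,\infty)$. We thus obtain intervals $I_j$, substitutions $T^{(j)}$ and constants $c_j>0$, $j\ge1$, such that
$$f_\beta(T^{(j)}(H_g'))-f_\beta(T^{(j)}(H_g))\ge c_j\qquad\text{for all }\beta\in I_j\text{ and all }g.$$

Let $L_{g,0}$ be a disjoint union of copies of $T^{(1)}(H_g),\ldots,T^{(g)}(H_g)$, in which the copies of $T^{(j)}(H_g)$ contain a fraction $2^{-j}/(1-2^{-g})$ of the vertices. For $1\le j\le g$, let $L_{g,j}$ be obtained from $L_{g,0}$ by replacing these copies with copies of $T^{(j)}(H_g')$. The free energy is additive over components, and so
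\begin{equation}\label{eq:gap}
f_\beta(L_{g,j})-f_\beta(L_{g,0})\ge2^{-j}c_j\qquad\text{for all }\beta\in I_j\text{ and }g\ge j.
\end{equation}

By compactness, $L_{g,0}$ converges locally along a subsequence of values of $g$. Form one list by writing down $L_{g,0},L_{g,1},\ldots,L_{g,g}$ for the successive values of $g$ in this subsequence. By \eqref{eq:balls} the list converges locally. By \eqref{eq:gap}, $f_\beta$ does not converge along it for any $\beta\ge\beta_0$.

Finally, let $K_n$ consist of as many disjoint copies of one graph of the list as fit into $n$ vertices, together with isolated vertices. Move through the list one term at a time, so slowly that the number of isolated vertices is $o(n)$. This sequence satisfies (i).

\medskip\noindent(ii) Suppose that \eqref{eq:ldp} holds, and fix $\beta\ge\beta_0$. Set
$$Z_n(\beta):=\frac1n\log\E\big[e^{n\beta U_n({\bf X})}\,\big|\,J\big].$$
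We have $|U_n|\le3j_1/2$. Apply the upper bound in \eqref{eq:ldp} to finitely many short closed intervals that cover $[-3j_1/2,3j_1/2]$, and the lower bound to a short open interval around a near maximizer of $\beta t-I(t)$. As in Varadhan's lemma, this shows that $Z_n(\beta)\to\sup_t\{\beta t-I(t)\}$ in probability. The variables $Z_n(\beta)$ are uniformly bounded, so $\E Z_n(\beta)=f_\beta(K_n)-\log2$ converges. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We use the following known consequence of the PCP theorem (see \cite{AK,CC}): there is $\vep_0>0$ such that, given a cubic graph $G$, it is NP-hard to compute $\alpha(G)$ within an additive error $\vep_0|G|$.

Take $T,W,a,b$ from Theorem~\ref{thm:main}(i) with accuracy $\vep_0/4$, and let $\Delta$ bound the degrees of the graphs $T(G)$. The graph $K:=T(G)$ can be built in polynomial time, and $|K|=c_T|G|$ for a constant $c_T$. Set $\vep:=\vep_0b/(8c_T)$. If a number $\hat E$ satisfies
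\begin{equation}\label{eq:est}
|\hat E-\E\,\cE(K)|\le2\vep|K|,
\end{equation}
then $(\hat E-a|G|)/b$ is within $\vep_0|G|/2$ of $\alpha(G)$. Replacing $a$ and $b$ by fixed rational approximations keeps the error below $\vep_0|G|$. This proves (i). Part (iii) follows in the same way from Theorem~\ref{thm:main}(ii).

For (ii), run the algorithm on $K$ with $\lceil|K|^{c+1}\rceil$ independent choices of the signs, and let $\hat E$ be the largest energy of the configurations returned. With probability at least $1-e^{-|K|}$, some run succeeds. By the bounded differences inequality,
$$\P\big(|\cE(K)-\E\,\cE(K)|>\vep|K|\big)\le2\exp\Big(-\frac{\vep^2|K|}{\Delta W^2}\Big).$$
So, with probability tending to $1$ as $|K|\to\infty$, the ground state energy is within $\vep|K|$ of its mean in all the runs. When both events occur, \eqref{eq:est} holds. This solves an NP-hard problem in randomized polynomial time with bounded error.
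\end{proof}

\section{Proofs of Auxiliary Results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:field}]
Take $N$ in the subsequence of Lemma~\ref{lem:sk}, so large that $k\tau\le Ns_N$. Let $z^0,z^1,\ldots,z^k$ be independent standard Gaussian vectors in $\R^{N-1}$. For $S\subseteq[k]$ let $x^S\in\{-1,1\}^k$ equal $-1$ exactly on $S$, and set
$$F(S):=\cG_N\Big(\sqrt{s_N-\tfrac{k\tau}N}\,z^0+\sqrt{\tfrac\tau N}\sum_{p=1}^kx^S_p\,z^p\Big).$$
This is the maximal energy of a network with $N-1$ inner spins and $k$ terminals, when the terminals are fixed to $x^S$. The inner spins have couplings $g_{ij}/\sqrt N$ and fields $\sqrt{s_N-k\tau/N}\,z_i^0$. Terminal $p$ is joined to inner spin $i$ by the coupling $\sqrt{\tau/N}\,z_i^p$.

If $|S\triangle S'|=j$, the arguments of $\cG_N$ in $F(S)$ and $F(S')$ have the joint law of $(y^+,y^-)$ in \eqref{eq:gammaN}, with $t=j\tau$. Hence
$$\E F(S)=\E F(S'),\qquad\E\big(F(S)-F(S')\big)^2=4\gamma_N(j\tau).$$

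Now take $q$ independent copies of this network that share their terminals, and multiply all couplings and fields by $(2q\gamma(2\tau))^{-1/2}$. Given the terminals, the copies are optimized separately, and so
$$\Xi(S)-\Xi(\emptyset)=\frac1{\sqrt{2q\gamma(2\tau)}}\sum_{i=1}^q\big(F_i(S)-F_i(\emptyset)\big),$$
where the $F_i$ are independent copies of $F$. By the multivariate central limit theorem, as $q\to\infty$ this vector converges in law to a centered Gaussian field $\xi_N$ with $\xi_N(\emptyset)=0$ and
$$\E\big(\xi_N(S)-\xi_N(S')\big)^2=\frac{2\gamma_N(|S\triangle S'|\tau)}{\gamma(2\tau)}.$$
Along the subsequence, $\xi_N$ converges in law to a field $\xi$ as in (i). Second moments stay bounded in both limits, so both hold in the $L^1$-Wasserstein distance on $\R^{2^k}$. Choosing first $N$ and then $q$ large gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ind}]
\emph{Lower bound.} Let $I$ be a largest independent set of $G$. For $u\in I$ and $i\in[M]$, let $Y_{u,i}$ be the sum of $\xi_e(\{i\})$ over the three edges $e$ at $u$, where $i$ is taken from the copy of $[M]$ that belongs to $u$. For $i\ne i'$ we have $\E(Y_{u,i}-Y_{u,i'})^2=3\Gamma(2)=6$. The expected maximum of a centered Gaussian vector depends only on the variances of its increments. So $\E\max_iY_{u,i}$ equals the expected maximum of $M$ independent $N(0,3)$ variables, which is $(1-o(1))\kappa_M$ as $M\to\infty$.

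In \eqref{eq:Psi}, take $S_u=\{\arg\max_iY_{u,i}\}$ for $u\in I$, and $S_u=\emptyset$ for $u\notin I$. No edge has both endpoints in $I$, and so
$$\Psi_M(G)\ge\alpha(G)\big((1-o(1))\kappa_M-C_M\big)=(\eta-o(1))\,\kappa_M\,\alpha(G),$$
where the $o(1)$ term depends only on $M$.

\medskip\noindent\emph{Upper bound.} We first remove the part of $\xi$ that is common to all sets of size $1$, and the part common to all sets of size $2$. For $j\in\{1,2\}$, let $\bar\xi_j$ be the average of $\xi(S)$ over all $S\subseteq[2M]$ of size $j$. Put
$$\tilde\xi(S):=\begin{cases}\xi(S)-\bar\xi_{|S|}&\text{if }|S|\in\{1,2\},\\ \xi(S)&\text{otherwise.}\end{cases}$$
Since $\mathrm{Var}(\bar\xi_j)\le\Gamma(j)\le2$, we have
\begin{equation}\label{eq:common}
\E\max_S|\xi(S)-\tilde\xi(S)|\le\E|\bar\xi_1|+\E|\bar\xi_2|\le3.
\end{equation}
The law of $\xi$ is invariant under permutations of $[2M]$. Hence for $|S|=j\in\{1,2\}$, the variance of $\tilde\xi(S)$ is half the average of $\Gamma(|S'\triangle S''|)$ over all pairs of sets $S',S''$ of size $j$. This is at most $\Gamma(2j)/2$. For $|S|\ge3$ the variance is $\Gamma(|S|)$. In all cases \eqref{eq:Gamma} gives
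\begin{equation}\label{eq:var}
\mathrm{Var}\big(\tilde\xi(S)\big)\le|S|-\delta|S|\,1\{|S|\ge2\}.
\end{equation}

Let $\tilde\Psi_M(G)$ be defined by \eqref{eq:Psi} with $\tilde\xi_e$ in place of $\xi_e$. Set $L:=\log M$ and $m:=\kappa_M/3$, so that
$$\frac{m^2}2=\frac L3,\qquad mC_M=2(1-\eta)L.$$
Write $k_u:=|S_u|$, and $k_e:=k_u+k_v$ for $e=(u,v)$. There are at most $\exp(L\sum_uk_u)$ families $\{S_u\}$ with given sizes, and $\sum_ek_e=3\sum_uk_u$. We bound the exponential of the maximum by a sum, and use Jensen's inequality, the independence of the fields $\tilde\xi_e$, and \eqref{eq:var}. This gives
\begin{align}
e^{m\tilde\Psi_M(G)}
&\le\sum_{\{k_u\}}\exp\Big(L\sum_uk_u+\frac L3\Big[\sum_ek_e-\delta\sum_{e:k_e\ge2}k_e\Big]-2(1-\eta)L\sum_uk_u\Big)\nonumber\\
&=\sum_{\{k_u\}}\exp\Big(2\eta L\sum_uk_u-4\eta L\sum_{e:k_e\ge2}k_e\Big),\label{eq:first}
\end{align}
where the last line uses $\delta=12\eta$.

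Given $\{k_u\}$, let $I$ be the set of vertices $u$ such that $k_u=1$ and $k_v=0$ for all neighbors $v$ of $u$. This set is independent. Every $u\notin I$ with $k_u\ge1$ lies on an edge with $k_e\ge2$, and so
$$\sum_{u\notin I}k_u\le\sum_{e:k_e\ge2}k_e.$$
The exponent in \eqref{eq:first} is therefore at most $2\eta L\,\alpha(G)-2\eta L\sum_{u\notin I}k_u$. Summing over the choices of $I$ and of $\{k_u\}_{u\notin I}$ gives
$$e^{m\tilde\Psi_M(G)}\le e^{2\eta L\alpha(G)}\Big(1+\sum_{k\ge0}M^{-2\eta k}\Big)^{|G|}\le e^{2\eta L\alpha(G)}\,3^{|G|},$$
as soon as $M^{2\eta}\ge2$. Since $2L/m=\kappa_M$, we conclude using \eqref{eq:common} that
$$\Psi_M(G)\le\eta\kappa_M\alpha(G)+\Big(\frac92+\frac{\log3}m\Big)|G|.$$
As $\kappa_M\to\infty$, the two bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
By the usual series rule, the sum in the lemma equals
$$2^{\ell-1}\prod_{i=1}^\ell\cosh(\beta J_i)\cdot\Big(1+x_0x_\ell\prod_{i=1}^\ell\tanh(\beta J_i)\Big).$$
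This has the required form, with
$$\tanh\hat J=\prod_{i=1}^\ell\tanh(\beta J_i),\qquad e^{\hat c}=\frac{2^{\ell-1}\prod_{i}\cosh(\beta J_i)}{\cosh\hat J}.$$
The law of $\hat J$ is symmetric, and $|\hat J|\le\beta j_1$.

Let $\theta_i:=-\log\tanh(\beta|J_i|)$ and $\theta_*:=-\log\tanh w$. Then
$$0<\theta_i\le t_\beta:=-\log\tanh(\beta j_0)=O(e^{-2\beta j_0})\qquad\text{as }\beta\to\infty.$$
Choose $\ell:=\lceil\theta_*/\E\theta_1\rceil$. The variable $-\log\tanh|\hat J|=\sum_{i\le\ell}\theta_i$ has mean within $t_\beta$ of $\theta_*$, and variance at most $t_\beta(\theta_*+t_\beta)$. By Chebyshev's inequality, for every fixed $\vep>0$ we have $\P(||\hat J|-w|>\vep)=O(t_\beta)$. Hence
$$\E\big||\hat J|-w\big|\le\vep+(\beta j_1+w)\,O(t_\beta).$$
Letting $\beta\to\infty$ and then $\vep\to0$ completes the proof.
\end{proof}

\end{document}
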